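\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\intRHom}{\mathrm{R}\mathcal{H}\mathrm{om}}
\newcommand{\intExt}{\mathcal{E}\mathrm{xt}}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
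\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Curves in the support of an admissible subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z \neq X$ be the support of an admissible subcategory in the derived category of a smooth projective variety $X$. Pirozhkov proved that the one-dimensional components of $Z$ are rational, and that a one-dimensional $Z$ contains a $K_X$-negative curve and, if $X$ is a surface, a curve of negative self-intersection. We give a short proof of this theorem which needs no Picard schemes, infinitesimal thickenings or families of objects. It works in every characteristic, and on a surface it shows that all components of $Z$ have negative self-intersection.
\end{abstract}
\maketitle

\section{Introduction}

A component of a semiorthogonal decomposition of $\Dbcoh(X)$ is often concentrated on a proper closed subset of the variety $X$. Blow-ups give the standard examples. By a theorem of Kawatani and Okawa~\cite{KO}, the same happens for every decomposition as soon as the canonical bundle has a nonzero section. It is therefore useful to know which closed subsets can occur. For curves the basic restrictions were found by Pirozhkov~\cite[Thm.~1.1]{Pir25}. In this paper we give an elementary proof of his theorem, in the following form.

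\begin{theorem}
\label{thm:main}
Let $X$ be a smooth proper variety over an algebraically closed field $\kk$, and let $\cA \subset \Dbcoh(X)$ be an admissible subcategory with support $Z \neq X$. Then:
\begin{enumerate}
\item every one-dimensional irreducible component of $Z$ has geometric genus zero;
\item if $\dim Z = 1$, then $K_X \cdot C < 0$ for some irreducible component $C$ of $Z$;
\item if $\dim Z = 1$ and $\dim X = 2$, then $C \cdot C < 0$ for every irreducible component $C$ of $Z$.
\end{enumerate}
\end{theorem}

The three claims are Theorems~\ref{thm:rational}, \ref{thm:canonical} and~\ref{thm:self}. In the first one the remaining components of $Z$ may have any dimension. The statement is somewhat stronger than the original. In \cite{Pir25} the second claim is proved for projective varieties in characteristic zero, and the third one is proved for at least one component, the version above being suggested in \cite[Rem.~8.14]{Pir25}. With the stronger version, the second and the third claims apply to the same curve, which gives the following.

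\begin{corollary}[see Corollary~\ref{cor:minus_one}]
A smooth projective surface has a nonzero admissible subcategory supported on a proper closed subset if and only if it contains a $(-1)$-curve.
\end{corollary}

The second claim is the one from which Okawa's conjecture on minimal surfaces is deduced in \cite[Sec.~7]{Pir25}. The original proofs of the first two claims lift objects of $\cA$ to an infinitesimal thickening of $Z$ and twist them by line bundles on that thickening. They rely on the representability of the Picard functor for non-reduced schemes, on base change for semiorthogonal decompositions, and on a generalization of the rigidity theorem of \cite{KO}. The sequel \cite{Pir26} extends the first claim to higher-dimensional supports using the same machinery. We know of no other proof.

Our argument uses a single morphism. Projecting the skyscraper sheaf of a point $p \in Z$ gives a map $\delta\colon A \to B$ which is invertible away from $p$, although $\RHom(B, A) = 0$. The Mayer--Vietoris sequence then produces an endomorphism of $A$ with a simple pole at $p$ and no other poles. Its trace is a rational function of degree one, and this proves the first claim. For the second claim we view $\delta$ as a section of the sheaf $\cG$ of local morphisms from $A$ to $B$, and check that $\chi(\cG) > 0$ while $\chi(\cG \otimes K_X) = 0$.

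The idea of testing a decomposition on skyscraper sheaves, in combination with Serre duality, comes from \cite{Oka, KO} and is used throughout \cite{Pir20, Pir25}. Our trace is an additive counterpart of the determinant in \cite[Lem.~6.6]{Pir25}. For the third claim we keep the strategy of \cite[Sec.~8]{Pir25}, which is to find a rigid cohomology sheaf of $A$. We shorten its steps and combine it with a known property of rigid sheaves \cite[Lem.~2.10]{CJ}. All lemmas are proved below, including the known ones.

\textbf{Structure of the paper}. Section~\ref{sec:basics} introduces the morphism $\delta$. Sections~\ref{sec:rational}, \ref{sec:canonical} and~\ref{sec:self} prove the three claims of Theorem~\ref{thm:main}, and these three proofs are independent of each other.

\textbf{Notation}. Throughout, $X$, $\cA$ and $Z \neq X$ are as in Theorem~\ref{thm:main}. Varieties are irreducible, and points are closed unless called generic. The support of a complex $E$ is the union of the supports of its cohomology sheaves $\cH^i(E)$. We write $\intExt^0(E, F)$ for the coherent sheaf $\cH^0(\intRHom(E, F))$; it is the sheafification of $U \mapsto \Hom(E|_U, F|_U)$. For an irreducible curve $C$, the length of the stalk of a sheaf $\cF$ at the generic point of $C$ is denoted by $\ell_C(\cF)$.

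\section{Admissible subcategories and skyscraper sheaves}
\label{sec:basics}

We refer to \cite{Huy} for general facts about derived categories. A strictly full triangulated subcategory $\cA \subset \Dbcoh(X)$ is \textit{admissible} if its inclusion has adjoints on both sides. Let $\cA_L$ be the left adjoint, and let $\cB$ consist of the objects $B$ with $\RHom(B, \cA) = 0$. Every object $E$ fits into a distinguished triangle
\[ \cB_R(E) \to E \to \cA_L(E) \to \cB_R(E)[1] \]
with $\cB_R(E) \in \cB$. The \textit{support} $Z$ of $\cA$ is the union of the supports of its objects. It is closed, being the support of $\cA_L(G)$ for a classical generator $G$ of $\Dbcoh(X)$, which exists by \cite[Thm.~3.1.1]{BVdB}.

The next two lemmas are known; compare \cite[Lem.~3.8, 3.10]{Pir25}.

\begin{lemma}
\label{lem:isolated}
If $E, F \in \Dbcoh(X)$ satisfy $\RHom(E, F) = 0$, then $\supp(E) \cap \supp(F)$ has no isolated points.
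\end{lemma}

\begin{proof}
This intersection is the support of $\intRHom(E, F)$, as one sees by taking derived fibers. An isolated point would split off a nonzero direct summand of this complex supported at a point, and such a summand has nonzero hypercohomology.
\end{proof}

\begin{lemma}
\label{lem:skyscraper}
Let $p \in X$ be a point and let $A = \cA_L(\OO_p)$. If $p \notin Z$, then $A = 0$. If $p \in Z$, then $p$ is a non-isolated point of $\supp(A)$.
\end{lemma}

\begin{proof}
If $p \notin \supp(A)$, for instance if $p \notin Z$, then $\Hom(A, A) = \Hom(\OO_p, A) = 0$, so $A = 0$. In that case $\OO_p \in \cB$, and $p \notin Z$ by Lemma~\ref{lem:isolated}. It remains to exclude isolated points. The object $\cB_R(\OO_X)$ is isomorphic to $\OO_X$ over the dense open set $X \setminus Z$, so its support is $X$. Now apply Lemma~\ref{lem:isolated} to $\cB_R(\OO_X)$ and $A$.
\end{proof}

In particular $Z$ has no isolated points. Also, if a curve $C$ is the only irreducible component of $Z$ through $p$, then $C \subset \supp(A)$.

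Each of the proofs below starts by choosing a point $p \in Z$. We then put $A = \cA_L(\OO_p)$ and $B = \cB_R(\OO_p)[1]$, so that there is a distinguished triangle
\begin{equation}
\label{eq:triangle}
\OO_p \to A \xrightarrow{\ \delta\ } B \to \OO_p[1].
\end{equation}
Thus $\RHom(B, A) = 0$, and $\delta$ is an isomorphism over $X \setminus \{p\}$.

\section{Rationality of one-dimensional components}
\label{sec:rational}

A smooth proper curve is rational if every principal part at a point is realized by a function with no other poles. Semiorthogonality gives the same property for endomorphisms of $A$.

\begin{lemma}
\label{lem:poles}
Let $U = X \setminus \{p\}$ and let $V$ be an open neighborhood of $p$. Every endomorphism $\theta$ of $A|_{U \cap V}$ is the sum of the restrictions of some $\varphi \in \End(A|_U)$ and $\psi \in \End(A|_V)$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence for the complex $\intRHom(B, A)$ contains the terms
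\[ \Hom(B|_U, A|_U) \oplus \Hom(B|_V, A|_V) \to \Hom(B|_{U \cap V}, A|_{U \cap V}) \to \Ext^1(B, A) = 0. \]
Hence $\theta \delta^{-1} = u + v$, where $u$ is defined on $U$ and $v$ on $V$. Take $\varphi = u\delta$ and $\psi = v\delta$.
\end{proof}

\begin{theorem}
\label{thm:rational}
Every one-dimensional irreducible component $C$ of $Z$ is a rational curve.
\end{theorem}

\begin{proof}[Proof in characteristic zero]
Let $p$ be a smooth point of $C$ lying on no other component of $Z$, and let $\nu\colon \widetilde{C} \to X$ be the normalization of $C$. By Lemma~\ref{lem:skyscraper} the support of some $\cH^i(A)$ contains $C$. So the quotient $W$ of the ordinary pullback $\nu^* \cH^i(A)$ by its torsion is a vector bundle of rank $r > 0$ on $\widetilde{C}$. An endomorphism of $A$ over an open subset of $X$ acts on $W$ over the preimage of that subset, and the trace of this action is a regular function there.

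Choose a function $t$ on a neighborhood $V \subset X$ of $p$ which restricts to a local parameter of $C$ at $p$. Shrink $V$ so that $p$ is the only zero of $t$ on $Z \cap V$. Then multiplication by $t$ is an automorphism of $A|_{V \setminus \{p\}}$, since it is invertible on the cohomology sheaves. Write its inverse as $\varphi + \psi$ by Lemma~\ref{lem:poles}, and take traces on $W$:
\[ \tr \varphi = \frac{r}{\nu^* t} - \tr \psi . \]
Here $\tr \varphi$ is regular away from $p$, $\tr \psi$ is regular at $p$, and $r \neq 0$ in $\kk$. So $\tr \varphi$ has exactly one pole on $\widetilde{C}$, and this pole is simple. Hence $\widetilde{C} \simeq \PP^1$.
\end{proof}

This is the generality of \cite[Thm.~1.1]{Pir25}. The statement also holds in positive characteristic \cite[Thm.~6.5]{Pir25}, where $r$ may vanish in $\kk$. To cover that case we run the same argument with a reduced trace.

\begin{proof}[Proof in arbitrary characteristic]
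Choose $p$ as before, and let $\eta$ be the generic point of $C$. The stalk $R = \intExt^0(A, A)_\eta$ is a nonzero finite $\OO_{X, \eta}$-algebra. Let $S$ be its quotient by a maximal two-sided ideal. By Nakayama's lemma $S$ is a finite-dimensional simple $\kk(C)$-algebra, so its center $L$ is a finite field extension of $\kk(C)$. Let $\pi\colon C' \to C$ be the normalization of $C$ in $L$, and let $\tau\colon R \to S \to L$ be given by the reduced trace.

Over an algebraic closure of $L$ the reduced trace becomes the trace of a matrix algebra. Therefore $\tau$ is surjective, and $\tau(\alpha)$ is the sum of the eigenvalues of the image of $\alpha$. If $\alpha$ is an endomorphism of $A$ defined near a point $x \in C$, then its germ is integral over $\OO_{X, x}$, because $\intExt^0(A, A)$ is coherent. So the eigenvalues are integral over $\OO_{C, x}$, and $\tau(\alpha)$ is regular along $\pi^{-1}(x)$.

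Pick $\theta \in R$ such that $\tau(\theta)$ has a simple pole at one point of $\pi^{-1}(p)$ and is regular at the others. Represent $\theta$ by an endomorphism of $A$ over an open set $V_0 \ni \eta$. Since $A$ vanishes outside $Z$, we may assume that $V_0 \supset X \setminus Z$, and then $V = V_0 \cup \{p\}$ is open. Write $\theta = \varphi + \psi$ by Lemma~\ref{lem:poles}. The function $\tau(\varphi) = \tau(\theta) - \tau(\psi)$ has a single pole on $C'$, which is simple. Thus $C' \simeq \PP^1$, and $C$ is rational by L\"uroth's theorem.
\end{proof}

\section{Intersection with the canonical class}
\label{sec:canonical}

Suppose that $\dim Z = 1$. For a coherent sheaf $\cG$ on $X$ with support in $Z$, the Riemann--Roch formula reads
\begin{equation}
\label{eq:rr}
\chi(\cG \otimes K_X) - \chi(\cG) = \sum_{C} \ell_C(\cG) \, (K_X \cdot C),
\end{equation}
where $C$ runs over the irreducible components of $Z$. Indeed, both sides are additive in $\cG$, and they agree on the sheaves $\OO_C$ and on skyscrapers, which generate the Grothendieck group of sheaves supported in $Z$.

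\begin{theorem}
\label{thm:canonical}
If $\dim Z = 1$, then $K_X \cdot C < 0$ for some irreducible component $C$ of $Z$.
\end{theorem}

\begin{proof}
Take the triangle \eqref{eq:triangle} for any point $p \in Z$, and put
\[ \cF = \intExt^0(B, A), \qquad \cG = \intExt^0(A, B). \]
The complex $\intRHom(B, A)$ has zero hypercohomology, and by Serre duality so does the complex $\intRHom(A, B) \otimes K_X$. Their cohomology sheaves are supported on the curve $Z$, so they have no cohomology in degrees above one. Hence both hypercohomology spectral sequences degenerate at the second page, and all these sheaves have $H^0 = H^1 = 0$. In particular,
\[ H^1(\cF) = 0 \qquad \text{and} \qquad \chi(\cG \otimes K_X) = 0. \]

The morphism $\cF \to \cG$ given by $f \mapsto \delta f \delta$ is an isomorphism away from $p$, so its cokernel has no $H^1$. Since $H^1$ is right exact on sheaves supported on a curve, we get $H^1(\cG) = 0$. On the other hand, $\delta$ defines a global section of $\cG$. By Lemma~\ref{lem:skyscraper} there is a point $x \neq p$ in $\supp(A)$. On every small neighborhood of $x$ the map $\delta$ is an isomorphism of nonzero objects, so this section is not zero.

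Thus $\chi(\cG) > 0$, and the left-hand side of \eqref{eq:rr} is negative. As all the lengths $\ell_C(\cG)$ are non-negative, $K_X \cdot C < 0$ for some $C$.
\end{proof}

\begin{remark}
The model for this computation is the subcategory generated by $\OO(-1)$ on $\PP^1$, although its support is the whole variety. There $A = \OO(-1)[1]$ and $B = \OO[1]$, so $\cF = \OO(-1)$ and $\cG = \OO(1)$. Formula \eqref{eq:rr} gives $\deg K_{\PP^1} = -\chi(\cG) = -2$.
\end{remark}

\section{Self-intersections on a surface}
\label{sec:self}

In this section $X$ is a surface; being smooth and proper, it is projective. For a torsion sheaf $F$ on $X$ the Hirzebruch--Riemann--Roch formula gives $\sum_i (-1)^i \dim \Ext^i(F, F) = -c_1(F)^2$. Consequently,
\begin{equation}
\label{eq:rigid}
F \neq 0 \ \text{ and } \ \Ext^1(F, F) = 0 \quad \Longrightarrow \quad c_1(F)^2 < 0.
\end{equation}
This already shows that some curve in the support of such a sheaf has negative self-intersection, which suffices for the third claim as stated in \cite{Pir25}. To reach every component we use the following observation, found in \cite[Lem.~2.10]{CJ}. Its proof is a case of Mukai's lemma (see \cite[2.1.4]{Kul}).

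\begin{lemma}
\label{lem:rigid}
Let $F$ be a torsion coherent sheaf on $X$ with $\Ext^1(F, F) = 0$. Then $C \cdot C < 0$ for every irreducible curve $C \subset \supp(F)$.
\end{lemma}

\begin{proof}
Let $F' \subset F$ be the largest subsheaf supported in $C$, so that $c_1(F') = \ell_C(F)\, C$ with $\ell_C(F) > 0$. The quotient $F'' = F / F'$ has no nonzero subsheaves supported in $C$. Hence $\Hom(F', F'') = 0$ and $\Ext^2(F'', F') \simeq \Hom(F', F'' \otimes K_X)^\vee = 0$. It follows that the first of the maps
\[ \Ext^1(F, F') \to \Ext^1(F', F') \to \Ext^1(F', F) \]
is surjective and the second is injective. Their composition factors through $\Ext^1(F, F) = 0$. So $\Ext^1(F', F') = 0$, and \eqref{eq:rigid} applies to $F'$.
\end{proof}

\begin{theorem}
\label{thm:self}
If $\dim X = 2$, then every irreducible component $C$ of $Z$ is a curve with $C \cdot C < 0$.
\end{theorem}

\begin{proof}
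Take the triangle \eqref{eq:triangle} for a point $p \in C$ lying on no other component of $Z$. By Lemma~\ref{lem:skyscraper}, $C$ is a curve contained in $\supp(A)$.

Let $g\colon \Gamma \to X$ be the normalization of an irreducible curve which passes through $p$ and is not contained in $Z$. A point $p' \in g^{-1}(p)$ is linearly equivalent to a divisor $\sum n_j q_j$ avoiding the finite set $g^{-1}(Z)$, so $[\OO_{p'}] = \sum n_j [\OO_{q_j}]$ in $K_0(\Gamma)$. Applying $\cA_L \circ g_*$ and Lemma~\ref{lem:skyscraper}, we get $[A] = 0$ in $K_0(\cA)$. All objects of $\cA$ have cohomology of finite length at the generic point of $C$, so this implies $\sum_i (-1)^i \ell_C(\cH^i(A)) = 0$. Therefore $C \subset \supp \cH^i(A)$ for at least two values of $i$.

Since $\OO_p$ has length one, one of the two arrows adjacent to it in the long exact sequence of \eqref{eq:triangle} is zero. So $\cH^i(\delta)$ is an isomorphism for all $i$ but one. We can thus choose $i$ such that $F := \cH^i(A)$ is isomorphic to $\cH^i(B)$ and has $C$ in its support.

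Finally, consider the standard spectral sequence \cite[(3.1.3.4)]{BBD}
\[ E_2^{a, b} = \bigoplus_j \Ext^a(\cH^j(B), \cH^{j + b}(A)) \ \Longrightarrow \ \Ext^{a + b}(B, A) = 0. \]
It is concentrated in the columns $a = 0, 1, 2$, so no nonzero differential enters or leaves the column $a = 1$. Hence $E_2^{1, 0} = 0$. Its direct summand $\Ext^1(F, F)$ vanishes too, and we conclude by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{corollary}
\label{cor:minus_one}
If $\dim X = 2$ and $\cA \neq 0$, then $Z$ contains a $(-1)$-curve. Conversely, every $(-1)$-curve is the support of an admissible subcategory.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:canonical} and~\ref{thm:self} some component $C$ of $Z$ has $K_X \cdot C < 0$ and $C \cdot C < 0$. The sum of these two numbers is $2 p_a(C) - 2 \geq -2$. So both are equal to $-1$ and $p_a(C) = 0$, which means that $C$ is a $(-1)$-curve. The converse is well known: the structure sheaf of a $(-1)$-curve is an exceptional object, so it generates an admissible subcategory.
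\end{proof}

\end{document}
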